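\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Conical flames]{Conical flames in the thermo-diffusive system with an arbitrary Lewis number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady Bunsen flames in the plane for the thermo-diffusive system with ignition kinetics. They are known to exist when the Lewis number is one, in which case the system reduces to a single equation. We prove that they exist for every Lewis number once the flow speed exceeds an explicit threshold, whether or not the planar flame is stable. We also obtain flames of any prescribed angle when the Lewis number is close enough to one. In both cases we compute the temperature in the wake of the tip: it is above the adiabatic value for Lewis numbers larger than one, and below it for Lewis numbers smaller than one. The first result follows from an existence theorem for V-shaped waves in general reaction-diffusion systems without a comparison principle.
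\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{main}
\begin{cases}
\Delta T-cT_y+f(T)Y=0, & X=(x,y)\in\R^2,\\
d\Delta Y-cY_y-f(T)Y=0, & X=(x,y)\in\R^2,
\end{cases}
\end{equation}
which describes a steady premixed flame in a uniform upward flow of speed $c>0$. Here $T$ is the temperature, $Y$ is the fuel concentration, and $1/d>0$ is the Lewis number. The fresh mixture is the state $(T,Y)=(0,1)$, and the burnt gas at the adiabatic temperature is the state $(1,0)$.

Our standing assumption is that $f\in C^2(\R)$, that $f$ and $f'$ are bounded, and that for some ignition temperature $\theta\in(0,1)$,
\begin{equation}\label{cond}
f=0\ \mbox{ on }(-\infty,\theta],\quad f>0\ \mbox{ on }(\theta,\infty),\quad \liminf_{T\to\infty}f(T)>0.
\end{equation}
An example is $f(T)=Ae^{-B/(T-\theta)}$ for $T>\theta$, with $A,B>0$.

We look for the flame of a Bunsen burner, which has two straight arms meeting at a tip. When $d=1$, one may take $Y=1-T$, and the resulting scalar equation obeys the maximum principle. In that case the flame was constructed by Bonnet and Hamel \cite{BH99}. When $d\ne1$ there is no comparison principle, and as far as we know the existence of such a flame has remained open. We shall prove that:
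\begin{enumerate}
\item it exists for every $d>0$, for all flow speeds above an explicit threshold;
\item it exists with any given angle, if $d$ is close to $1$;
\item for $d\neq1$ its tip leaves a hot or a cold wake, according to the sign of $1-d$.
\end{enumerate}

\subsection{The planar flames}\label{sec:planar}

A \textit{planar flame} is a triple $(s,T_0,Y_0)$ with $s>0$ such that
\begin{equation}\label{planar}
\begin{cases}
T_0''-sT_0'+f(T_0)Y_0=0,\quad dY_0''-sY_0'-f(T_0)Y_0=0\quad\mbox{in }\R,\\
(T_0,Y_0)(-\infty)=(0,1),\quad (T_0,Y_0)(\infty)=(1,0),\\
T_0'>0>Y_0',\quad T_0(0)=\theta.
\end{cases}
\end{equation}
Berestycki, Nicolaenko and Scheurer \cite{BNS85} proved that a planar flame exists for every $d>0$. We do not need it to be unique. For $d=1$ it is $(s_1,\phi,1-\phi)$, where $(s_1,\phi)$ is the unique front of
$$\phi''-s_1\phi'+g(\phi)=0,\quad g(u):=f(u)(1-u),\quad \phi(0)=\theta,$$
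joining $0$ to $1$.

Let us recall some estimates, essentially from \cite{BNS85}, with their short proofs. Put $\underline d=\min\{1,d\}$ and $\bar d=\max\{1,d\}$. The sum of the two equations in \eqref{planar} integrates to
\begin{equation}\label{first}
s(T_0+Y_0-1)=(T_0+dY_0)'.
\end{equation}
Since $T_0$ and $Y_0$ are bounded, this gives
\begin{align*}
(1-T_0-Y_0)(z)&=(1-d)\int_z^\infty e^{s(z-t)}Y_0'(t)\,dt,\\
(1-T_0-dY_0)(z)&=s(1-d)\int_z^\infty e^{s(z-t)}Y_0(t)\,dt.
\end{align*}
The right-hand sides have opposite signs, so that
\begin{equation}\label{TY}
\underline d\,Y_0\le 1-T_0\le\bar d\,Y_0.
\end{equation}
Thus $T_0''-sT_0'+b(z)g(T_0)=0$ with $1/\bar d\le b\le1/\underline d$, and we claim that
\begin{equation}\label{speed}
s_1\bar d^{\,-1/2}\le s\le s_1\underline d^{-1/2}.
\end{equation}
Indeed, the slope $j=T_0'$, viewed as a function of $T$, satisfies $dj/dT=s-bg/j$, $j(\theta)=s\theta$ and $j(1^-)=0$. Let $\bar j$ be the slope of the front with reaction $g/\underline d$, whose speed is $s_1\underline d^{-1/2}$. If $s$ were larger than this speed, then $j-\bar j$ would be positive at $\theta$ and increasing as long as it is positive. This is impossible, because it vanishes at $1^-$. The lower bound is proved in the same way.

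Now write $\Phi=(T_0,1-Y_0)$ and $\one=(1,1)$. For $z\le0$, the components of $\Phi$ are multiples of $e^{sz}$ and $e^{sz/d}$. For $z\ge1$ we have $dY_0''-sY_0'\ge kY_0$, where $k=\min_{[T_0(1),1]}f>0$. Using the maximum principle, \eqref{TY} and the equations, we find $C,\lambda>0$ such that
\begin{equation}\label{tails}
|\Phi(-z)|+|\Phi(z)-\one|+|\Phi'(\pm z)|+|\Phi''(\pm z)|\le Ce^{-\lambda z},\quad z\ge0.
\end{equation}

Finally, let $d\to1$. Then $s\to s_1$, and $b\to1$ uniformly. As $T_0(0)=\theta$ and $T_0'(0)=s\theta$, we get $T_0\to\phi$ in $C^2_{loc}$. In particular, $C$ and $\lambda$ in \eqref{tails} can be taken independent of $d$ near $1$. By \eqref{first}, \eqref{TY} and \eqref{planar}, it follows that, for any choice of planar flames,
\begin{equation}\label{conv}
s\to s_1,\quad \Phi\to\phi\one\ \mbox{ uniformly and in }C^2_{loc}(\R),\quad\mbox{as }d\to1.
\end{equation}

\subsection{The notion of a conical flame}

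Given a half-angle $\alpha\in(0,\pi/2)$, we set
$$\xi_\pm:=\pm x\cos\alpha+y\sin\alpha,\quad \xi:=\max\{\xi_+,\xi_-\},\quad \xi_*:=\min\{\xi_+,\xi_-\}.$$
The tilted planar flames $(T_0,Y_0)(\xi_\pm)$ solve \eqref{main} exactly when $c\sin\alpha=s$.

\begin{definition}\label{def}
Let $(s,T_0,Y_0)$ be a planar flame and $c=s/\sin\alpha$. A conical flame of half-angle $\alpha$ with arms $(T_0,Y_0)$ is a classical solution of \eqref{main}, even in $x$, such that $T>0$, $0<Y<1$ and
$$\lim_{|X|\to\infty}\big\{|T(X)-T_0(\xi)|+|Y(X)-Y_0(\xi)|\big\}=0.$$
\end{definition}

So the gas is fresh far below the wedge $y=-|x|\cot\alpha$ and burnt far above it. In particular, the conical conditions of \cite{BH99} hold.

Curved fronts of scalar equations are well understood. We refer to \cite{BH99,HM00,HMR04,WB16,SZ26} for ignition nonlinearities and to \cite{NT05,T07} for bistable ones. The methods extend to monotone systems (cf. \cite{W12,NT13,YS26}), but they all rest on the comparison principle. Without it, the closest result is due to Haragus and Scheel \cite{HS06}, who construct corners in general systems by a center manifold reduction. Their waves are almost planar, that is, $\alpha$ is near $\pi/2$, and they need spectral hypotheses on the planar wave. For \eqref{main} the essential spectrum reaches the origin. Moreover, planar flames may be unstable, both for small and for large Lewis numbers (cf. \cite{S77,ABLZ,BLZ}).

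The first difficulty is thus to build the arms without knowing the spectrum of the planar flame. We use the weight $e^{\gamma y}$. The operator linearized at one arm is invertible for all small $\gamma>0$ outside a countable set, regardless of stability, and this yields an exact two-armed solution on a lower half-plane. A related gluing of distant stable pulses, in one space dimension, appears in \cite{SW08}.

The second difficulty is to continue this solution through the tip, where the arms interact strongly. We do so by a global contraction, in a weight which grows much faster in $y$. It expresses the fact that, for large $c$, the variable $y$ behaves like a time; this idea was used for cylinders with a bounded section in \cite{CMS93,Sch96}. The contraction only gives an exponentially growing bound behind the tip. The true behavior there is obtained afterwards, by comparison arguments applied to one component at a time.

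For $d$ near $1$, we perturb the scalar flame instead, with the help of upper solutions. Here we also borrow an idea from the stability theory of combustion waves \cite{GLS10}: the product form of the reaction turns a weighted bound into a uniform one.

We state our results in Section 2. Section 3 contains the construction for large speeds, and Section 4 the analysis of the wake. Lewis numbers close to one are treated in Section 5. The upper solutions used there are checked in Section 6.

\section{Main results}

Our first theorem places no restriction on the Lewis number. Define
$$c^*:=2\sqrt{\max\{1,d\}\,(\|f\|_\infty+\|f'\|_\infty)}.$$

\begin{theorem}\label{th:all}
Let $d>0$ and let $(s,T_0,Y_0)$ be any planar flame. For every $\alpha\in(0,\pi/2)$ such that $c=s/\sin\alpha>c^*$, there exists a conical flame of half-angle $\alpha$ with arms $(T_0,Y_0)$.
\end{theorem}

\begin{remark}
By \eqref{speed}, the theorem applies whenever
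$$\sin\alpha<\frac{s_1}{2\max\{1,d\}\sqrt{\|f\|_\infty+\|f'\|_\infty}}.$$
This range of angles is the same for all Lewis numbers larger than one.
\end{remark}

The second theorem places no restriction on the angle.

\begin{theorem}\label{th:near}
For every $\alpha\in(0,\pi/2)$ there is $\e_\alpha>0$ with the following property. If $|d-1|<\e_\alpha$ and $(s,T_0,Y_0)$ is any planar flame, then there exists a conical flame of half-angle $\alpha$ with arms $(T_0,Y_0)$.
\end{theorem}

Next we describe these flames at infinity.

\begin{theorem}\label{th:wake}
The flames constructed in Theorems~\ref{th:all} and \ref{th:near} satisfy, for some $C,\kappa>0$,
\begin{gather*}
|Y-Y_0(\xi)|\le Ce^{-\kappa|X|}\ \mbox{ in }\R^2,\qquad |T-T_0(\xi)|\le Ce^{-\kappa|X|}\ \mbox{ for }y\le0,\\
|T-T_0(\xi)|\le C(1+|X|)^{-1/2}\ \mbox{ for }y\ge0.
\end{gather*}
Moreover, uniformly in $x\in\R$,
\begin{equation}\label{wake}
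T(x,y)=1+\frac{(1-d)\cot\alpha}{\sqrt{\pi cy}}\,e^{-cx^2/(4y)}+o(y^{-1/2})\quad\mbox{as }y\to\infty.
\end{equation}
\end{theorem}

Thus the rate $|X|^{-1/2}$ is optimal for $d\neq1$. The sign in \eqref{wake} agrees with the prediction that Sivashinsky \cite{S74} made for the tip temperature by formal asymptotics at high activation energy.

\begin{remark}
Our results leave open the case where $c\le c^*$ and $d$ is far from $1$. They do not address the uniqueness or stability of these flames, nor axisymmetric flames in $\R^3$.
\end{remark}

The construction behind Theorem~\ref{th:all} applies to a general system
\begin{equation}\label{gen}
\cF(U):=D\Delta U-cU_y+F(U)=0,\quad U:\R^2\to\R^n,
\end{equation}
where $D=\mathrm{diag}(d_1,\dots,d_n)$ with $d_i>0$, and $\bar d:=\max_id_i$. We equip $\R^n$ with the maximum norm and assume the following.
\begin{enumerate}
\item[(A1)] $F(0)=0$, and $F$ is globally Lipschitz continuous with constant $\Lambda$.
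\item[(A2)] There is a solution of $D\Phi''-s\Phi'+F(\Phi)=0$ on $\R$, with $s>0$, such that $\Phi(\infty)=E\in\R^n$ and $|\Phi(z)|\le Ce^{\lambda z}$ for some $\lambda>0$. The function $F$ is $C^1$ near the closure of $\Phi(\R)$.
\item[(A3)] With $c=s/\sin\alpha$, there is $\gamma\in(0,\lambda\sin\alpha)$ such that the matrix
$$\big[(\gamma+ik_2)^2-k_1^2\big]D-c(\gamma+ik_2)I+F'(a)$$
is invertible for all $(k_1,k_2)\in\R^2$ and $a\in\{0,E\}$.
\end{enumerate}
We say that a box $Q=\prod_i[a_i,b_i]$, possibly unbounded, is \textit{trapping} if $F_i(U)\ge0$ whenever $U_i<a_i$, and $F_i(U)\le0$ whenever $U_i>b_i$.

\begin{theorem}\label{th:gen}
Assume {\rm(A1)--(A3)} and $c=s/\sin\alpha>2\sqrt{\bar d\Lambda}$. Then \eqref{gen} has a classical solution, even in $x$, such that
\begin{equation}\label{est}
|U-\Phi(\xi)|\le C(e^{\kappa y}+e^{\eta y})e^{-\beta|x|}\quad\mbox{in }\R^2,
\end{equation}
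for some $C,\beta>0$ and $0<\kappa\le\eta<c/\bar d$. If $\Phi$ takes its values in a trapping box, then so does $U$.
\end{theorem}

\begin{remark}
The matrix in (A3) is always invertible for large $|(k_1,k_2)|$, so the condition is open in $\gamma$. If $0$ and $E$ are linearly stable, that is, if the eigenvalues of $F'(a)-tD$ have negative real parts for all $t\ge0$, then the matrix is invertible for $\gamma=0$. Hence (A3) holds for every $\alpha$.

Consider then a smooth system with a bounded invariant rectangle $Q$. Composing $F$ with the projection onto $Q$ makes $F$ globally Lipschitz and $Q$ trapping. Therefore every front or pulse with $s>0$ that joins linearly stable states in a compact subset of the interior of $Q$ generates bounded V-shaped waves of all large speeds. The planar wave itself may be unstable. In this generality we do not identify the limit of $U$ as $y\to\infty$.
\end{remark}

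\section{Existence of solutions to \eqref{gen}}\label{sec:exist}

From now on, $C$ and $k$ denote large and small positive constants which may change from line to line, and ``even'' means even in $x$. We fix a smooth function $\chi:\R\to[0,1]$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. For a profile $\Phi$ we write $\Phi_\pm:=\Phi(\xi_\pm)$.

\subsection{Preliminaries}

We use the weights
$$\omega_{\gamma,\beta}(X):=\frac{e^{\gamma y}}{\cosh\beta x},$$
which satisfy
\begin{equation}\label{weight}
(d\Delta-c\partial_y)\omega_{\gamma,\beta}\le-(c\gamma-d\gamma^2-d\beta^2)\,\omega_{\gamma,\beta}.
\end{equation}
For such a weight $m$, let $\cX_m$ be the space of measurable functions with finite norm $\|h\|_m:=\|h/m\|_{L^\infty}$. Let $\cE_m$ be the Banach space of functions $w$ with $w,\nabla w,\Delta w\in\cX_m$. Its elements belong to $W^{2,p}_{loc}$ for all $p<\infty$. Differential inequalities are understood almost everywhere, for functions with this regularity.

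\begin{lemma}\label{la:inv}
Let $M=d\Delta-c\partial_y+a(X)$ with $a$ bounded and even, and let $m=\omega_{\gamma,\beta}$. Suppose that $0<\Psi\le Cm$ and $M\Psi\le-m$. Then there is a bounded linear map $G:\cX_m\to\cE_m$, which preserves evenness, such that $-MGh=h$ and $|Gh|\le\|h\|_m\Psi$.
\end{lemma}

\begin{proof}
Because of $\Psi$, the maximum principle holds for $M$ on the disc $B_n$ of radius $n$ about the origin. For $h\ge0$, the solutions of $-Mw_n=h$ in $B_n$ with zero boundary values increase with $n$ and are at most $\|h\|_m\Psi$. Call their limit $Gh$, and extend $G$ by linearity. Interior estimates and the equation bound $\nabla Gh$ and $\Delta Gh$.
\end{proof}

\begin{lemma}\label{la:PL}
Let $O$ be $\R^2$ or $\{y>0\}$, and let $v$ be continuous on $\overline O$ with $v\le0$ on $\partial O$. Suppose that $d\Delta v-cv_y\ge0$ where $v>0$, and that $v\le C(e^{\kappa y}+e^{\eta y})e^{-\beta|x|}$ with $\beta>0$ and $0<\kappa\le\eta<c/d$. Then $v\le0$ in $O$.
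\end{lemma}

\begin{proof}
Take $\eta'\in(\eta,c/d)$ and $b=e^{\kappa y/2}+e^{\eta'y}$, so that $d\Delta b-cb_y<0$. For any $\e>0$, the open set $\{v>\e b\}$ is bounded. On this set $v-\e b$ is a lower solution with zero boundary values, so the set is empty.
\end{proof}

\subsection{The operator linearized at one arm}

Assume (A1)--(A3), and set $L_\pm:=D\Delta-c\partial_y+F'(\Phi_\pm)$.

\begin{lemma}\label{la:arm}
There exist $\gamma\in(0,\lambda\sin\alpha)$ and $\beta_0>0$ such that, for $0<\beta\le\beta_0$ and $\omega=\omega_{\gamma,\beta}$, the operator $L_+$ has a bounded right inverse $L_+^{-1}:\cX_\omega\to\cE_\omega$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be an open interval of values $\gamma$ for which (A3) holds. For $\mu\in\mathbb C$ we have $L_+[e^{\mu y}v(\xi_+)]=e^{\mu y}[P(\mu)v](\xi_+)$, where
$$P(\mu)v:=D(v''+2\mu\sin\alpha\,v'+\mu^2v)-sv'-c\mu v+F'(\Phi)v.$$
The coefficients of $P(\mu)$ converge at $\pm\infty$. The symbols of the two limit operators at a frequency $t$ are the matrices in (A3), with $\gamma=\mathrm{Re}\,\mu$, $k_1=t\cos\alpha$ and $k_2=\mathrm{Im}\,\mu+t\sin\alpha$. For $\mathrm{Re}\,\mu\in\mathcal I$ they are invertible for all real $t$. An ordinary differential operator whose limits at $\pm\infty$ are hyperbolic in this sense is Fredholm (see, e.g., \cite[Section 3]{Sa02}). So $P(\mu):H^2(\R)\to L^2(\R)$ is an analytic family of Fredholm operators on the strip $\mathrm{Re}\,\mu\in\mathcal I$.

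Write $\mu=\gamma+i\tau$ and
$$\|v\|_\tau:=\|v''\|_2+(1+|\tau|)\|v'\|_2+(1+\tau^2)\|v\|_2.$$
The operator $D(\partial^2+2i\tau\sin\alpha\,\partial-\tau^2)$ has the symbol $-(t^2+2t\tau\sin\alpha+\tau^2)D$, and
$$t^2+2t\tau\sin\alpha+\tau^2\ge(1-\sin\alpha)(t^2+\tau^2).$$
The remaining terms of $P(\mu)v$ are bounded in $L^2$ by $C(1+|\tau|)^{-1}\|v\|_\tau$. Hence, for large $|\tau|$, the operator $P(\mu)$ is invertible and
\begin{equation}\label{pencil}
\|v\|_\tau\le C\|P(\gamma+i\tau)v\|_2.
\end{equation}

An analytic Fredholm family on a connected domain, invertible at one point, is invertible outside a discrete set \cite[Chapter XI]{GGK}. This set is countable, so we can fix $\gamma\in\mathcal I$ such that $P(\gamma+i\tau)$ is invertible for every $\tau\in\R$. By continuity, \eqref{pencil} then holds for all $\tau$. In the coordinates $(\xi_+,y)$, the Fourier transform in $y$ shows that $A:=e^{-\gamma y}L_+e^{\gamma y}$ is an isomorphism from $H^2(\R^2)$ to $L^2(\R^2)$.

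For $X_0\in\R^2$, put
$$m(X)=\frac{\exp\big(\beta_0\sqrt{1+|X-X_0|^2}\big)}{\cosh\beta x}.$$
The difference $m^{-1}Am-A$ is a first order operator with coefficients $O(\beta_0)$. If $\beta_0$ is small, $m^{-1}Am$ is therefore invertible, uniformly in $X_0$.

For $h\in\cX_\omega$, the $L^2$ norm of $e^{-\gamma y}h/m$ is at most $C\|h\|_\omega$. So $L_+w=h$ has a unique solution with $e^{-\gamma y}w/m\in H^2$. This class of functions does not depend on $X_0$, hence neither does $w$. We obtain
$$\|w\|_{H^2(B_2(X_0))}\le C\omega(X_0)\|h\|_\omega\quad\mbox{for all }X_0.$$
Interior $W^{2,p}$ estimates and the equation now give $\|w\|_{\cE_\omega}\le C\|h\|_\omega$.
\end{proof}

We define $L_-^{-1}$ from $L_+^{-1}$ by the reflection $x\mapsto-x$.

\subsection{Two arms on a lower half-plane}

Suppose that $c>2\sqrt{\bar d\Lambda}$, and let $\gamma$ be given by Lemma~\ref{la:arm}. Put
$$\eta:=\frac{c}{2\bar d},\quad \lambda':=\min\Big\{\lambda,\frac{\eta}{\sin\alpha}\Big\}.$$
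We fix $\beta\in(0,\beta_0]$ so small that
\begin{equation}\label{beta}
\beta\le\lambda'\cos\alpha,\qquad \Lambda_1:=\frac{c^2}{4\bar d}-\bar d\beta^2>\Lambda,
\end{equation}
and we write $\omega=\omega_{\gamma,\beta}$.

The superposition $W:=\Phi_++\Phi_-$ satisfies $\cF(W)=F(W)-F(\Phi_+)-F(\Phi_-)$. By (A1) and (A2),
\begin{equation}\label{res}
|\cF(W)|+|W-\Phi(\xi)|\le C|\Phi(\xi_*)|\le C\min\{1,e^{\lambda\xi_*}\},
\end{equation}
where we recall that $\xi_*=y\sin\alpha-|x|\cos\alpha$.

\begin{lemma}\label{la:half}
There are $y_0\ge1$ and an even $w\in\cE_\omega$ such that $\cF(W+w)=0$ in $\Omega:=\{y<-y_0\}$.
\end{lemma}

\begin{proof}
For $\ell\ge1$, let $\rho_\pm(x)=1-\chi(1\pm x/\ell)$. Then $\rho_\pm=1$ for $\pm x\ge-\ell$, and $\rho_\pm=0$ for $\pm x\le-2\ell$. Given an even $h\in\cX_\omega$ supported in $\overline\Omega$, set
$$w_\pm:=L_\pm^{-1}(1_{\{\pm x>0\}}h),\qquad \cS h:=\rho_+w_++\rho_-w_-.$$
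The function $\cS h$ is even, and $\|\cS h\|_{\cE_\omega}\le C_1\|h\|_\omega$ with $C_1$ independent of $\ell$ and $y_0$.

For large $y_0$, the values of $W$ on $\Omega$ are close to $\Phi(\R)$. So $L:=D\Delta-c\partial_y+F'(W)$ is well defined in $\Omega$, and there
$$L\cS h-h=\sum_\pm\Big\{D(\rho_\pm''w_\pm+2\rho_\pm'\partial_xw_\pm)+\rho_\pm\big[F'(W)-F'(\Phi_\pm)\big]w_\pm\Big\}.$$
The terms with derivatives of $\rho_\pm$ are at most $C\ell^{-1}\|h\|_\omega\,\omega$. On the part of $\Omega$ where $\rho_\pm\ne0$, we have
$$|W-\Phi_\pm|=|\Phi_\mp|\le Ce^{\lambda(2\ell-y_0\sin\alpha)}.$$
Taking first $\ell$ and then $y_0$ large, we get $\|1_\Omega(L\cS h-h)\|_\omega\le\frac14\|h\|_\omega$.

Let $N(w)=F(W+w)-F(W)-F'(W)w$, and consider the map
$$h\longmapsto h-1_\Omega\cF(W+\cS h)=-1_\Omega\big[\cF(W)+(L\cS h-h)+N(\cS h)\big].$$
If $\|h\|_\omega\le1$, then $|\cS h|\le C_1e^{-\gamma y_0}$ in $\Omega$. Since $F'$ is uniformly continuous near $\Phi(\R)$, the map $h\mapsto1_\Omega N(\cS h)$ has Lipschitz constant at most $1/4$ on the unit ball when $y_0$ is large. Also, by \eqref{res} and \eqref{beta},
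$$\|1_\Omega\cF(W)\|_\omega\le Ce^{-(\lambda\sin\alpha-\gamma)y_0}\le\tfrac12$$
for large $y_0$. The above map is then a contraction of the unit ball into itself. If $h$ is its fixed point, then $w=\cS h$ has the required property.
\end{proof}

\subsection{Continuation through the tip}

\begin{proof}[Proof of Theorem~\ref{th:gen}]
With $w$ from Lemma~\ref{la:half}, put $V:=W+\chi(y)w$ and $m:=\omega_{\eta,\beta}$. Then $\cF(V)=0$ in $\Omega$. For $y\ge-y_0$, \eqref{res} and \eqref{beta} give
$$|\cF(V)|\le Ce^{\lambda'\xi_*}+C1_{\{y\le0\}}\,\omega\le Cm.$$
Hence $\cF(V)\in\cX_m$.

By \eqref{weight}, we have $(d_i\Delta-c\partial_y)m\le-\Lambda_1m$ for each $i$. Lemma~\ref{la:inv}, applied to each component with $\Psi=m/\Lambda_1$, provides a right inverse $G$ of $-D\Delta+c\partial_y$ whose norm on $\cX_m$ is at most $1/\Lambda_1$. Since $\Lambda<\Lambda_1$, the map
$$v\longmapsto G\big[\cF(V)+F(V+v)-F(V)\big]$$
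is a contraction on the even functions of $\cX_m$. Let $v$ be its fixed point. Then $U:=V+v$ solves \eqref{gen}, and it is classical by elliptic regularity. Moreover,
$$|U-\Phi(\xi)|\le Ce^{\lambda'\xi_*}+C1_{\{y\le0\}}\,\omega+Cm.$$
This is \eqref{est} with $\kappa=\min\{\gamma,\eta\}$, because $\kappa\le\lambda'\sin\alpha\le\eta$.

Finally, suppose that $\Phi$ takes its values in a trapping box. By \eqref{est}, Lemma~\ref{la:PL} applies to $U_i-b_i$ and to $a_i-U_i$ whenever $b_i$ or $a_i$ is finite. So $U$ takes its values in the same box.
\end{proof}

\subsection{Application to \eqref{main}}\label{sec:appl}

In the unknown $U=(T,Z)$ with $Z:=1-Y$, system \eqref{main} is \eqref{gen} with
\begin{equation}\label{flameF}
D=\mathrm{diag}(1,d),\qquad F(T,Z)=f(T)(1-Z)\one.
\end{equation}
The box $Q_0:=[0,\infty)\times[0,1]$ is trapping, and it contains the values of $\Phi=(T_0,1-Y_0)$.

Assume that $c>c^*$. Choose $q\in C^1(\R)$ with $q(Y)=Y$ on $[-\delta,1+\delta]$, $0\le q'\le1$ and $|q|\le1+2\delta$. Replace $F$ by $f(T)q(1-Z)\one$. This does not change $F$ on $Q_0$, and $Q_0$ is still trapping.

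Condition (A1) now holds with $\Lambda=\|f\|_\infty+(1+2\delta)\|f'\|_\infty$, so that $c>2\sqrt{\bar d\Lambda}$ for small $\delta$. Condition (A2) follows from \eqref{tails}, with $E=\one$. Lastly,
$$F'(0)=0,\qquad F'(\one)=\begin{pmatrix}0&-f(1)\\0&-f(1)\end{pmatrix}.$$
The matrices in (A3) are thus triangular, and the real parts of their diagonal entries are at most $\bar d\gamma^2-c\gamma$. This is negative for small $\gamma>0$, and (A3) follows.

Theorem~\ref{th:gen} then gives an even solution of \eqref{gen} and \eqref{flameF}, with values in $Q_0$, which satisfies \eqref{est}. Theorem~\ref{th:all} will be a consequence of Proposition~\ref{prop:wake} below.

\section{Asymptotic behavior of the wake}\label{sec:wake}

The fundamental solution of $-\Delta+c\partial_y$ is
$$\Gamma(X)=\frac1{2\pi}e^{cy/2}K_0(c|X|/2),$$
where $K_0$ is the modified Bessel function. Recall that $0<K_0(r)\le\sqrt{\pi/(2r)}\,e^{-r}$, and that the ratio of the two sides tends to $1$ as $r\to\infty$. In particular, $0<\Gamma\le C|X|^{-1/2}$.

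\begin{lemma}\label{la:wake}
Let $A,\beta>0$ and $0<\eta<c/\max\{1,d\}$. Suppose that $v\le A\omega_{\eta,\beta}$ on $\{y\ge0\}$. Then the following statements hold on this half-plane.
\begin{enumerate}
\item If $\Delta v-cv_y\ge-Ae^{-\beta|X|}$, then $v\le CA(1+|X|)^{-1/2}$.
\item If $k_0>0$ and $d\Delta v-cv_y-k_0v\ge-Ae^{-\beta|X|}$ where $v>0$, then $v\le CAe^{-\kappa|X|}$ for some $\kappa\in(0,\beta)$.
\end{enumerate}
The constants $C$ and $\kappa$ do not depend on $v$ or $A$, and they are locally uniform in $(c,d)$.
\end{lemma}

\begin{proof}
The function $B:=\Gamma*e^{-\beta|\cdot|}$ solves $-\Delta B+cB_y=e^{-\beta|X|}$, and
$$ke^{-\beta|X|}\le B\le C(1+|X|)^{-1/2}.$$
Applying Lemma~\ref{la:PL} to $v-CAB$, with $C$ large, gives (1).

For (2), take $\kappa\le\beta/2$ with $c\kappa+2d\kappa^2\le k_0/2$, and put $b=\omega_{-\kappa,\kappa}$. By \eqref{weight}, we have $d\Delta b-cb_y-k_0b\le-k_0b/2$. Also, $e^{-\beta|X|}\le b\le2e^{-\kappa|X|}$ for $y\ge0$. It remains to apply Lemma~\ref{la:PL} to $v-CAb$.
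\end{proof}

\begin{proposition}\label{prop:wake}
Let $U=(T,Z)$ be an even classical solution of \eqref{gen} and \eqref{flameF}, with values in $Q_0$, which satisfies \eqref{est}. Then $(T,Y)=(T,1-Z)$ is a conical flame, and all the conclusions of Theorem~\ref{th:wake} hold.
\end{proposition}

\begin{proof}
The strong maximum principle gives $T>0$ and $0<Y<1$. For $y\le0$, the exponential estimates are contained in \eqref{est}. After reducing $\beta$, we have $|\Phi(\xi)-\one|\le Ce^{-\beta|X|}$ for $y\ge-1$, by \eqref{tails}. Hence
\begin{equation}\label{rough}
|T-1|+Y\le C\omega_{\eta,\beta}\quad\mbox{for }y\ge-1.
\end{equation}

We improve \eqref{rough} on $\{y\ge0\}$ in three steps. First, $1-T$ is a lower solution for $\Delta-c\partial_y$. So Lemma~\ref{la:wake}(1) gives $T\ge1-C(1+|X|)^{-1/2}$. By \eqref{cond}, there is then $k_0>0$ such that $f(T)\ge k_0$ outside a bounded subset of $\{y\ge0\}$.

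Second, it follows that $d\Delta Y-cY_y-k_0Y\ge-Ce^{-\beta|X|}$. So $Y\le Ce^{-\kappa|X|}$ by Lemma~\ref{la:wake}(2).

Third, we now have $\Delta T-cT_y\ge-Ce^{-\kappa|X|}$. Lemma~\ref{la:wake}(1), with $\kappa$ in place of $\beta$, gives $T\le1+C(1+|X|)^{-1/2}$. This proves the estimates in Theorem~\ref{th:wake}, and hence the limit in Definition~\ref{def}.

It remains to derive \eqref{wake}. By \eqref{est} and interior estimates, $U-\one$ and $\nabla U$ decay exponentially as $|x|\to\infty$, locally uniformly in $y$. Since $\Delta(T-dZ)=c(T-Z)_y$, the enthalpy flux
$$J:=\int_\R\big[c(T-Z)-(T-dZ)_y\big]\,dx$$
does not depend on $y$.

We compute $J$ as $y\to-\infty$. By \eqref{est}, \eqref{res} and interior estimates, $U-\Phi_+-\Phi_-$ and its gradient tend to $0$ in $L^1(dx)$. So $J$ is twice the flux of $\Phi_+$. With $Z_0=1-Y_0$, identity \eqref{first} reads $s(T_0-Z_0)=(T_0-dZ_0)'$, and the integral of this function over $\R$ is $1-d$. Therefore
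$$J=\frac{2(1-d)}{\cos\alpha}\Big(\frac cs-\sin\alpha\Big)=2(1-d)\cot\alpha.$$

Next, set $v=\chi(-y)(T-1)$ and $h=-\Delta v+cv_y$. Then $|h|\le Ce^{-\kappa|X|}$. Both $v$ and $\Gamma*h$ vanish at infinity, so $v=\Gamma*h$ by the maximum principle. Since $Y$ and $\nabla Y$ decay exponentially in the upper half-plane,
$$\int_{\R^2}h=\lim_{y\to\infty}\int_\R\big[c(T-1)-T_y\big]\,dx=J.$$
The asymptotics of $K_0$ show that
$$\sqrt y\,\Gamma(X-X')-(4\pi c)^{-1/2}e^{-cx^2/(4y)}\to0\quad\mbox{as }y\to\infty,$$
uniformly for $x\in\R$ and $X'$ in a compact set. The contribution of large $X'$ to $\sqrt y\,\Gamma*h$ is uniformly small, because $\Gamma\le C|X|^{-1/2}$ and $h$ decays exponentially. Hence
$$v=J(4\pi cy)^{-1/2}e^{-cx^2/(4y)}+o(y^{-1/2}),$$
which is \eqref{wake}.
\end{proof}

Together with Subsection~\ref{sec:appl}, this proves Theorem~\ref{th:all} and the corresponding part of Theorem~\ref{th:wake}.

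\section{Lewis numbers close to one}\label{sec:near}

In this section we fix $\alpha\in(0,\pi/2)$ and put $c_1:=s_1/\sin\alpha$.

\subsection{The scalar flame}

The existence of the scalar flame is known \cite{BH99,HMR04,WB16}. We need it together with an exponential estimate, and so we recall its construction. The form of the upper solution goes back to Ninomiya and Taniguchi \cite{NT05}, and to Wang and Bu \cite{WB16} in the ignition case.

Let $\varrho$ be a smooth nondecreasing function which equals $e^{s_1z/2}$ for $z\le0$ and is constant for $z\ge1$. For $\e,\delta\in(0,1)$, define
\begin{gather*}
t:=\e x\cos\alpha,\quad \sigma:=\cosh^{-2}t,\quad \nu:=(1-\sigma\cos^2\alpha)^{-1/2},\\
\zeta:=y\sin\alpha+\e^{-1}\ln(2\cosh t),\quad \overline u:=\phi(\nu\zeta)+\delta\sigma\varrho(\zeta).
\end{gather*}

\begin{lemma}\label{la:upper}
For suitable $\delta$ and $\e$, we have $\Delta\overline u-c_1\overline u_y+g(\overline u)\le0$ and
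$$0\le\overline u-\phi(\xi)\le C\min\{\sigma,e^{s_1\xi/2}\}.$$
\end{lemma}

This lemma is proved in Section~\ref{sec:ver}. Take a positive $K\ge\max_{[0,\sup\overline u]}|g'|$. Starting from $u_0=\phi(\xi)=\max\{\phi_+,\phi_-\}$, let $u_{n+1}$ be the bounded solution of
$$(K-\Delta+c_1\partial_y)u_{n+1}=Ku_n+g(u_n).$$
By induction, the functions $u_n$ are even, nondecreasing in $y$ and in $n$, and at most $\min\{1,\overline u\}$. Their limit $u$ is even and satisfies
$$\Delta u-c_1u_y+g(u)=0,\quad \phi(\xi)\le u\le\min\{1,\overline u\},\quad u_y>0,$$
where the last inequality comes from the strong maximum principle.

We use Lemma~\ref{la:upper} for $y\le0$, and \eqref{tails} for $y\ge0$. This gives $|u-\phi(\xi)|\le Ce^{-\kappa_0|X|}$ in $\R^2$, for some $\kappa_0>0$. Set $r:=u-\phi_+-\phi_-$. After reducing $\kappa_0$, the equations and interior estimates yield
\begin{equation}\label{scalar}
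\begin{cases}
|r|+|\nabla r|+|\Delta r|\le Ce^{-\kappa_0|X|}&\mbox{for }y\le0,\\
|1-u|+|\nabla u|+|\Delta u|\le Ce^{-\kappa_0|X|}&\mbox{for }y\ge-1.
\end{cases}
\end{equation}

\subsection{The linearized operator}

Let $L_u:=\Delta-c_1\partial_y+g'(u)$. For $\gamma\in(0,c_1)$ and $\delta'>0$, put
$$\Theta(z):=\phi'(z)e^{-\gamma z\sin\alpha},\qquad \Psi_0:=e^{\gamma y}\big\{\chi(y)(\Theta_++\Theta_-)+\delta'\big\}.$$
Since $\gamma\sin\alpha<s_1$, the functions $\Theta$ and $\Theta'$ tend to $0$ at $\pm\infty$. In particular, $\delta'e^{\gamma y}\le\Psi_0\le Ce^{\gamma y}$. The next lemma is also proved in Section~\ref{sec:ver}.

\begin{lemma}\label{la:linupper}
If $\delta'$ is small, then $L_u\Psi_0\le-ke^{\gamma y}$ outside some closed disc $\mathcal K$.
\end{lemma}

\begin{lemma}\label{la:scalarinv}
Let $\gamma\in(0,c_1)$. For all small $\beta>0$ and $\omega=\omega_{\gamma,\beta}$, the operator $L_u$ has a bounded right inverse from $\cX_\omega$ to $\cE_\omega$, which preserves evenness.
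\end{lemma}

\begin{proof}
The function $\psi:=u_y$ is positive and solves $L_u\psi=0$. So, on each large disc $B_n$, the problem $L_uv_n=-1_{\mathcal K}$ with zero boundary values has a positive solution. Let $M_n=\max_{\mathcal K}v_n/\psi$. The maximum principle in $B_n\setminus\mathcal K$, applied with $\psi$ and with $\Psi_0$, gives
$$v_n\le M_n\psi\quad\mbox{and}\quad v_n\le CM_n\Psi_0\quad\mbox{in }B_n.$$

Suppose that $M_n\to\infty$ along a subsequence. Then a further subsequence of $v_n/M_n$ converges to a solution of $L_uv=0$ with $v\le\psi$, and equality holds at some point of $\mathcal K$. By the strong maximum principle, $\psi=v\le Ce^{\gamma y}$. But \eqref{scalar} shows that $\psi\to\phi'(0)\sin\alpha>0$ as $y\to-\infty$ along the line $\xi_+=0$. This is a contradiction.

Thus $M_n$ is bounded, and in the limit we find $v$ with $L_uv=-1_{\mathcal K}$ and $0\le v\le Ce^{\gamma y}$. For a large constant $C'$, the function $\Psi_1:=\Psi_0+C'v$ satisfies
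$$\delta'e^{\gamma y}\le\Psi_1\le Ce^{\gamma y},\qquad -Ce^{\gamma y}\le L_u\Psi_1\le-ke^{\gamma y}\quad\mbox{in }\R^2.$$
Interior estimates give $|\nabla\Psi_1|\le Ce^{\gamma y}$. Hence $L_u(\Psi_1/\cosh\beta x)\le(-k+C\beta)\omega$, and Lemma~\ref{la:inv} applies when $\beta$ is small.
\end{proof}

\subsection{Proof of Theorem~\ref{th:near}}

Let $d$ be near $1$, let $\Phi=(T_0,1-Y_0)$ be the profile of a planar flame with speed $s$, and let $c=s/\sin\alpha$. We take $D$ and $F$ as in \eqref{flameF}. All constants below are independent of $d$ and of the planar flame, and $o(1)$ refers to the limit $d\to1$.

\smallskip
\textit{Step 1: an approximate solution.} Define
$$V:=u\one+\chi(y)\sum_\pm(\Phi-\phi\one)(\xi_\pm).$$
For $y\le-1$ we have $V=\Phi_++\Phi_-+r\one$, and so
$$\cF(V)=(D\Delta-c\partial_y)(r\one)+F(V)-F(\Phi_+)-F(\Phi_-).$$
For $y\ge-1$, the functions $V-\one$, $\nabla V$ and $\Delta V$ decay exponentially. After reducing $\kappa_0$, \eqref{tails} and \eqref{scalar} therefore give
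$$|\cF(V)|+|V-\Phi(\xi)|\le Ce^{-\kappa_0|X|}\quad\mbox{in }\R^2.$$
By \eqref{conv}, we have $c\to c_1$ and $V\to u\one$, both uniformly and in $C^2_{loc}$. So $\cF(V)\to0$ locally uniformly, and
$$\e_d:=\sup_{\R^2}e^{\kappa_0|X|/2}|\cF(V)|=o(1).$$

Fix $0<\gamma<\min\{\kappa_0/4,c_1/2\}$. Then fix $\beta\le\kappa_0/4$ so small that Lemma~\ref{la:scalarinv} applies and $\beta^2<\gamma(c_1-\gamma)$. With $\omega=\omega_{\gamma,\beta}$, we have $\|\cF(V)\|_\omega\le\e_d$.

\smallskip
\textit{Step 2: a truncated problem.} Let
$$\mathcal L_1:=\Delta-c_1\partial_y+F'(u\one),\qquad \mathcal L:=D\Delta-c\partial_y+F'(V).$$
The system $\mathcal L_1w=h$ is triangular, since it is equivalent to
$$(\Delta-c_1\partial_y)(w_1-w_2)=h_1-h_2,\qquad L_uw_2=h_2-f'(u)(1-u)(w_1-w_2).$$
By \eqref{weight} and Lemmas~\ref{la:inv} and \ref{la:scalarinv}, $\mathcal L_1$ has a bounded right inverse $\mathcal G:\cX_\omega\to\cE_\omega$, which preserves evenness. Moreover, the norm of $\mathcal L-\mathcal L_1$ from $\cE_\omega$ to $\cX_\omega$ is $o(1)$.

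Put $N(w)=F(V+w)-F(V)-F'(V)w$. Let $\Pi$ be the projection of $\R^2$ onto $[-\delta_0,\delta_0]^2$, with $\delta_0\in(0,1)$. Then $w\mapsto N(\Pi w)$ is globally Lipschitz with constant $C\delta_0$. We fix $\delta_0$ so small that $C\delta_0\|\mathcal G\|\le1/4$ and $\delta_0\|f'\|_\infty\le f(1)/2$. For $d$ near $1$, the map
$$h\longmapsto-\cF(V)-(\mathcal L-\mathcal L_1)\mathcal Gh-N(\Pi\mathcal Gh)$$
has Lipschitz constant at most $1/2$ on the even functions of $\cX_\omega$. Its fixed point gives an even function $w=\mathcal Gh$ such that
\begin{equation}\label{trunc}
\cF(V)+\mathcal Lw+N(\Pi w)=0,\qquad |w|\le C\e_d\,\omega.
\end{equation}

\smallskip
\textit{Step 3: removal of the truncation.} For $y\le0$, \eqref{trunc} gives $|w|\le C\e_d$. For $y\ge0$ we have $V=u\one$, and each component of $N(w)$ equals
$$\big[f(u+w_1)-f(u)-f'(u)w_1\big](1-u)-\big[f(u+w_1)-f(u)\big]w_2.$$
Hence $F'(V)w+N(\Pi w)=R\one$, where
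\begin{align*}
|R+f(1)w_2|&\le\delta_0\|f'\|_\infty|w_2|+C(1-u)|w|\\
&\le\tfrac12f(1)|w_2|+C\e_de^{-\kappa_0|X|/2}.
\end{align*}
Here we used \eqref{scalar} and $\gamma<\kappa_0/2$.

The second equation in \eqref{trunc} now shows that $w_2$ and $-w_2$ satisfy the assumptions of Lemma~\ref{la:wake}(2), with $k_0=f(1)/2$, $\eta=\gamma$ and $A=C\e_d$. So $|w_2|+|R|\le C\e_de^{-\kappa|X|}$ for $y\ge0$. Then the first equation in \eqref{trunc} and Lemma~\ref{la:wake}(1), applied to $\pm w_1$ with $\kappa$ in place of $\beta$, give $|w_1|\le C\e_d$ for $y\ge0$.

Therefore $|w|\le\delta_0$ in $\R^2$ when $d$ is close to $1$, that is, $\Pi w=w$. It follows that $U:=V+w$ is an even classical solution of \eqref{gen} and \eqref{flameF}. It satisfies \eqref{est} with $\kappa=\eta=\gamma$. As in the proof of Theorem~\ref{th:gen}, Lemma~\ref{la:PL} shows that $U$ takes its values in $Q_0$. Proposition~\ref{prop:wake} now completes the proofs of Theorems~\ref{th:near} and \ref{th:wake}.

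\section{Verification of the upper solutions}\label{sec:ver}

\subsection{Proof of Lemma~\ref{la:upper}}

In parts (1) and (2), the constants do not depend on $\e$ or $\delta$. Recall that $\phi(z)=\theta e^{s_1z}$ for $z\le0$.

(1) \textit{The differential inequality.} We have
\begin{gather*}
|\nabla\zeta|=\nu^{-1},\quad \Delta\zeta=\e\sigma\cos^2\alpha,\quad c_1\zeta_y=s_1,\\
\tfrac12\sigma\cos^2\alpha\le\nu-1\le C\sigma,\quad |\sigma_x|+|\sigma_{xx}|+|\nu_x|+|\nu_{xx}|\le C\e\sigma.
\end{gather*}
So $\hat\zeta:=\nu\zeta$ satisfies
$$\big||\nabla\hat\zeta|^2-1\big|+|\Delta\hat\zeta|\le C\e\sigma(1+\zeta^2),\qquad c_1\hat\zeta_y=s_1\nu.$$
Since $\nu\ge1$, we also have $(1+\zeta^2)(\phi'+|\phi''|)(\hat\zeta)\le C\varrho(\zeta)$. Therefore
\begin{align*}
(\Delta-c_1\partial_y)\phi(\hat\zeta)+g(\phi(\hat\zeta))
&=\phi''(\hat\zeta)(|\nabla\hat\zeta|^2-1)+\phi'(\hat\zeta)\big[\Delta\hat\zeta-s_1(\nu-1)\big]\\
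&\le\sigma\big[-k\phi'(\hat\zeta)+C\e\varrho(\zeta)\big].
\end{align*}
Similarly,
$$(\Delta-c_1\partial_y)[\sigma\varrho(\zeta)]\le\sigma\big[|\varrho''|-s_1\varrho'+C\e\varrho\big](\zeta).$$
Thus $\sigma^{-1}[\Delta\overline u-c_1\overline u_y+g(\overline u)]$ is at most
$$\mathcal U:=-k\phi'(\hat\zeta)+C\e\varrho+\delta(|\varrho''|-s_1\varrho')+\sigma^{-1}\big[g(\overline u)-g(\phi(\hat\zeta))\big].$$

As $g'(1)=-f(1)$, we can fix $M\ge1$ such that $g'\le-f(1)/2$ on $[\phi(M),1+\delta\max\varrho]$ for all small $\delta$. There are three cases.
\begin{itemize}
\item For $\zeta\le-1$, we have $\overline u\le\theta e^{-s_1}+\delta\le\theta$ if $\delta$ is small. Then $\mathcal U\le(C\e-\delta s_1^2/4)\varrho$.
\item For $\zeta\ge M$, the function $\varrho$ is constant. Then $\mathcal U\le(C\e-\delta f(1)/2)\varrho$.
\item For $-1\le\zeta\le M$, the quantity $\phi'(\hat\zeta)$ has a positive lower bound. Then $\mathcal U\le-k+C(\e+\delta)$.
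\end{itemize}
Choosing first $\delta$ and then $\e$ small, we get $\mathcal U\le0$ in $\R^2$.

(2) \textit{The lower bound.} Since $\zeta-\xi=\e^{-1}\ln(1+e^{-2|t|})$ and $e^{-2|t|}\le\sigma\le4e^{-2|t|}$, we have
\begin{equation}\label{gap}
\frac{\sigma}{8\e}\le\zeta-\xi\le\frac\sigma\e.
\end{equation}
Let $C_2$ be such that $\nu-1\le C_2\sigma$. If $\zeta\ge-1/(8C_2\e)$, then
$$\hat\zeta-\xi=(\nu-1)\zeta+(\zeta-\xi)\ge0,$$
and so $\overline u\ge\phi(\xi)$. If instead $\zeta<-1/(8C_2\e)$, then
$$\phi(\xi)-\phi(\hat\zeta)\le\phi(\zeta)-\phi(\nu\zeta)\le C\sigma|\zeta|e^{s_1\zeta}\le\delta\sigma\varrho(\zeta),$$
provided that $\e$ is small in terms of $\delta$. Again $\overline u\ge\phi(\xi)$.

(3) \textit{The upper bound.} Now $\delta$ and $\e$ are fixed. Since $\phi'$ decays exponentially, $|\phi(\nu\zeta)-\phi(\zeta)|\le C\sigma$. Together with \eqref{gap}, this gives $\overline u-\phi(\xi)\le C\sigma$. Also, $\overline u\le Ce^{s_1\zeta/2}$ and $\zeta\le\xi+1/\e$, so $\overline u\le Ce^{s_1\xi/2}$. The lemma is proved.

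\subsection{Proof of Lemma~\ref{la:linupper}}

Put $\gamma_1:=\gamma(c_1-\gamma)>0$. We have
$$e^{\gamma y}\Theta_\pm=\phi'(\xi_\pm)\,e^{\gamma(y-\xi_\pm\sin\alpha)}.$$
The gradient of the exponent is orthogonal to $\nabla\xi_\pm$. Its length is $\gamma\cos\alpha$, and its vertical component is $\gamma\cos^2\alpha$. As $\phi'''-s_1\phi''+g'(\phi)\phi'=0$, it follows that
$$\big[\Delta-c_1\partial_y+g'(\phi_\pm)\big](e^{\gamma y}\Theta_\pm)=-\gamma_1\cos^2\alpha\;e^{\gamma y}\Theta_\pm.$$

The terms of $e^{-\gamma y}L_u\Psi_0$ that contain derivatives of $\chi$ are supported in $-1\le y\le0$, and they tend to $0$ as $|x|\to\infty$. Also, $[g'(u)-g'(\phi_\pm)]\Theta_\pm\to0$ as $|X|\to\infty$ with $y\le0$. Indeed, $\Theta_\pm$ is small where $|\xi_\pm|$ is large, while $u-\phi_\pm\to0$ by \eqref{scalar} where $\xi_\pm$ stays bounded. Hence, as $|X|\to\infty$,
$$e^{-\gamma y}L_u\Psi_0=-\gamma_1\cos^2\alpha\;\chi(y)(\Theta_++\Theta_-)+\delta'g'(u)-\delta'\gamma_1+o(1).$$

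Now $g'\le0$ on $[0,\theta]$ and near $1$, and $u-\phi(\xi)\to0$ at infinity. So there is $M'>0$ such that, for large $|X|$, the inequality $g'(u)>0$ forces $|\xi|\le M'$ and hence $y\le-1$. We choose $\delta'$ with
$$\delta'\max_{[0,1]}|g'|\le\gamma_1\cos^2\alpha\min_{[-M',M']}\Theta.$$
Then $e^{-\gamma y}L_u\Psi_0\le-\delta'\gamma_1+o(1)$, and the lemma follows.

\end{document}
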